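\documentclass[10pt, a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\E{\mathcal E}
\def\L{\mathcal L}
\def\M{\mathcal M}
\def\a{\alpha}
\def\b{\beta}
\DeclareMathOperator{\Res}{Res}

\title{Equations D3 and the Hasse invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Golyshev and Vlasenko which identifies the newform arising from a nondegenerate equation D3 with the newform of its spectral elliptic curve. The two are linked by a single computation of a residue modulo $p$. The assumption that the equation is modular turns out to be unnecessary. The same proof applies to equations D2.
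\end{abstract}

\maketitle

\section{Introduction}

Looking for a third order counterpart of Zagier's list of Ap\'ery-like recursions~\cite{Zag}, Golyshev and Vlasenko consider in~\cite{GV} the differential operators
\begin{equation}\label{D3}
\begin{aligned}
D^3 &+ t\bigl(D+\tfrac12\bigr)\bigl(\a_3(D^2+D)+\b_1\bigr)
+ t^2(D+1)\bigl(\a_2(D+1)^2+\b_0\bigr)\\
&+ \a_1t^3(D+1)\bigl(D+\tfrac32\bigr)(D+2)
+ \a_0t^4(D+1)(D+2)(D+3),
\end{aligned}
\end{equation}
where $D=t\frac{d}{dt}$ and the six parameters are rational. These are the determinantal operators of order~3, or D3's, in the sense of~\cite{GS}. Let $\phi_0$ and $\phi_1$ be the normalized analytic and logarithmic solutions at $t=0$, and expand $f=t\phi_0(t)$ in powers of $q=\exp(\phi_1/\phi_0)$. For some values of the parameters the result, with $q=e^{2\pi i\tau}$, is a newform of weight~2. Here are three examples from~\cite{GV}.

\begin{center}
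\begin{tabular}{cccc|cc|c}
$\a_3$&$\a_2$&$\a_1$&$\a_0$&$\b_1$&$\b_0$&$f$\\
\hline
$-4$&$-88$&$-300$&$-304$&$0$&$-8$&$\eta(\tau)^2\eta(11\tau)^2$\\
$-2$&$-59$&$-136$&$-80$&$0$&$-5$&$\eta(\tau)\eta(2\tau)\eta(7\tau)\eta(14\tau)$\\
$0$&$0$&$-108$&$0$&$0$&$0$&$\eta(3\tau)^2\eta(9\tau)^2$
\end{tabular}
\end{center}

\noindent
The main result of that paper, \cite[Theorem 6.4]{GV}, says which newform one gets. If the equation is nondegenerate and modular, and $f$ lies in the new subspace of some level, then $f$ is the newform of an elliptic curve written explicitly in terms of the $\a_i$, the spectral curve.

The proof in~\cite{GV}, which is the only one we know of, runs as follows. Modularity of the equation gives a map from a modular curve to the spectral curve. The Manin--Drinfeld theorem shows that the point $t=0$ has finite order, and an isogeny moves this point to the origin. There the congruences of Atkin and Swinnerton-Dyer~\cite{ASD} modulo all powers of $p$ are available. Two inductions and a bound for the coefficients turn them into equalities, and multiplicity one finishes the argument.

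In this paper we stay at the point $t=0$ and use only the first power of~$p$. The congruence that we need then takes a few lines to prove, and it suffices because a space of cusp forms has finite dimension. The map from a modular curve, the Manin--Drinfeld theorem, the isogeny, the theorem of Atkin and Swinnerton-Dyer and both inductions drop out, as does the assumption that the equation is modular. What we quote are Hasse's bound and the general facts on modular forms listed in Section~\ref{sec:main}, which the original proof uses as well.

From~\cite{GV} we keep the identity~\eqref{differential}, proved afresh below, and the plan of combining a congruence with a coefficient bound and multiplicity one. The congruence is classical in substance. It says that the Cartier operator~\cite{Car} multiplies a holomorphic differential by the Hasse invariant. It is what remains modulo $p$ of the congruences of~\cite{ASD} (see~\cite{LL} for a survey), and it plays here the part of the Eichler--Shimura relation.

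Sections~\ref{sec:D3} and~\ref{sec:curve} contain one elementary lemma each, on the equation and on the curve respectively. The theorem is proved in Section~\ref{sec:main}, and in Section~\ref{sec:D2} we carry the proof over to equations D2.

\section{Formal solutions of equations D3}\label{sec:D3}

Put $z=1/t$ and
\[
F=z^4+\a_3z^3+\a_2z^2+\a_1z+\a_0,\qquad G=z^2+\b_1z+\b_0,\qquad R(t)=t^4F(1/t).
\]
The equation is \emph{nondegenerate} if $F$ has no multiple roots. We write $'$ for $d/dz$. As one checks on the monomials $t^k$, the operator~\eqref{D3} sends $\phi$ to $-\L(t\phi)$, where
\[
\L u=Fu'''+\tfrac32F'u''+\bigl(\tfrac12F''+G\bigr)u'+\tfrac12G'u .
\]
Since~\eqref{D3} is $D^3$ plus terms which raise the degree in $t$, it has unique solutions
\[
\phi_0\in1+t\,\Q[[t]],\qquad \phi_1\in\phi_0\log t+t\,\Q[[t]].
\]
Thus $q=\exp(\phi_1/\phi_0)$ lies in $t+t^2\Q[[t]]$, and we can write
\begin{equation}\label{f}
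f=t\,\phi_0(t)=\sum_{n=1}^\infty c_nq^n,\qquad c_n\in\Q,\quad c_1=1 .
\end{equation}

\begin{lemma}\label{formal}
Let $\theta=q\frac{d}{dq}$. For every equation D3 one has
\begin{align}
f\,\frac{dq}{q}&=\frac{dt}{\sqrt{R}}\,,\label{differential}\\
G&=\frac{3(\theta f)^2-2f\,\theta^2f}{f^4}\,.\label{schwarz}
\end{align}
\end{lemma}

\begin{proof}
In terms of the derivation $\delta=\sqrt R\,\frac{d}{dt}=-\sqrt F\,\frac{d}{dz}$ the operator $\M=-\sqrt F\,\L$ reads
\[
\M u=\delta^3u+G\,\delta u+\tfrac12(\delta G)\,u .
\]
Consider the power series
\begin{equation}\label{I}
I=2f\,\delta^2f-(\delta f)^2+Gf^2 .
\end{equation}
We have $\delta I=2f\,\M f=0$, and the value of $I$ at $t=0$ is $0-1+1$. Hence $I=0$.

Define $\ell\in\log t+t\,\Q[[t]]$ by $\delta\ell=1/f$. The Leibniz rule gives
\[
\M(f\ell)=\ell\,\M f+I/f^2=0,
\]
so $\phi_0\ell=\phi_1$ by uniqueness. Therefore $\delta\log q=1/f$, which is~\eqref{differential}. Equivalently $\delta=f^{-1}\theta$, and substituting this into $I=0$ we get~\eqref{schwarz}.
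\end{proof}

Formula~\eqref{schwarz} is an instance of the classical expression of a second order equation through the Schwarzian derivative of a ratio of its solutions. It will let us deduce the integrality of $q(t)$ from that of the $c_n$.

\section{Spectral elliptic curves modulo $p$}\label{sec:curve}

\begin{definition}[\cite{GV}]
To a nondegenerate D3 one attaches the spectral elliptic curve
\[
\E:\quad y^2=x^3+\bigl(\a_1\a_3-\tfrac13\a_2^2-4\a_0\bigr)x
+\a_0\a_3^2-\tfrac13\a_1\a_2\a_3+\tfrac2{27}\a_2^3-\tfrac83\a_0\a_2+\a_1^2 .
\]
\end{definition}

The right-hand side is a cubic resolvent of $F$ and has the same discriminant as $F$. Write $L(\E,s)=\sum a_nn^{-s}$, so that $a_p=p+1-\#\E(\F_p)$ at the primes of good reduction. The next lemma combines the usual passage from a quartic to a cubic with the usual computation of the Hasse invariant (cf.~\cite[Chapter 10]{Mor} and \cite[V.4.1]{Sil}).

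\begin{lemma}\label{hasse}
For all but finitely many primes $p$, the coefficient $h_p$ of $t^{p-1}$ in $R^{(p-1)/2}$ is congruent to $a_p$ modulo $p$.
\end{lemma}

\begin{proof}
Let $p>3$ be such that $F$ has $p$-integral coefficients and no multiple roots modulo $p$. The invertible substitution $w=z^2+\frac12\a_3z-\frac12X$ turns $w^2=F(z)$ into
\[
\bigl(\tfrac14\a_3^2-\a_2-X\bigr)z^2-\bigl(\tfrac12\a_3X+\a_1\bigr)z+\tfrac14X^2-\a_0=0 .
\]
Solving for $z$ amounts to adjoining a square root $y$ of the discriminant:
\[
y^2=X^3+\a_2X^2+(\a_1\a_3-4\a_0)X+\a_1^2+\a_0\a_3^2-4\a_0\a_2 .
\]
With $X=x-\frac13\a_2$ this is the equation of $\E$. So over $\F_p$ the curve $\E$ is the smooth projective model of $w^2=F(z)$. This model has two rational points at infinity, because $F$ is monic. By Euler's criterion,
\[
1-a_p\equiv\#\E(\F_p)\equiv 2+\sum_{z\in\F_p}F(z)^{(p-1)/2}\pmod p .
\]
The sum of $z^k$ over $\F_p$ is $-1$ if $k$ is a positive multiple of $p-1$, and $0$ otherwise. The polynomial $F^{(p-1)/2}$ is monic of degree $2p-2$, and its middle coefficient is~$h_p$. Hence $1-a_p\equiv2-1-h_p$.
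\end{proof}

\section{Equations D3 and newforms}\label{sec:main}

\begin{theorem}\label{main}
Consider a nondegenerate D3 with rational parameters. Suppose that the series~\eqref{f} is the $q$-expansion of an element of the new subspace of $S_2(\Gamma_1(N))$ for some $N$. Then
\[
\sum_{n=1}^\infty\frac{c_n}{n^s}=L(\E,s).
\]
\end{theorem}

This is \cite[Theorem 6.4]{GV} with the modularity of the equation removed from the hypotheses. As there, $f$ is not assumed to be a Hecke eigenform. Forms on $\Gamma_0(N)$, with or without character, are included. The Euler product of $L(\E,s)$ gives the following consequence.

\begin{corollary}\label{mult}
Under the same assumptions $c_{mn}=c_mc_n$ for all coprime $m$ and $n$.
\end{corollary}

Besides Hasse's bound $|a_p|\le2\sqrt p$, we shall use three general facts.

\begin{itemize}
\item[(A)] The Fourier coefficients of a form in $S_2(\Gamma_1(N))$ are $o(n)$; see~\cite{Ran}. If they are rational, they have a common denominator \cite[Theorem 3.52]{Shi}.
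\item[(B)] The new subspace has a basis of normalized Hecke eigenforms, called primitive forms. Two primitive forms of weight~2 and arbitrary levels coincide if they have the same $T_p$-eigenvalue for all but finitely many $p$. See \cite[\S4.6]{Miy}, and \cite[\S6]{DS} for the equality of their characters.
\item[(C)] If $\sum a_nn^{-s}$ is the $L$-function of an elliptic curve over $\Q$, then $\sum a_nq^n$ is a primitive form of weight~2. This is the modularity theorem~\cite{BCDT}. It enters~\cite{GV} at the point where $\sum a_nq^n$ is treated as a newform.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $d$ be a common denominator of the $c_n$. We consider only those primes $p$ which satisfy Lemma~\ref{hasse} and divide neither $2d$ nor the denominators of the parameters.

Raise~\eqref{schwarz} to the power $-\frac12$. The left-hand side becomes a series in $t+t^2\Z_p[[t]]$, and the right-hand side a series in $q+q^2\Z_p[[q]]$. Series of this shape form a group under composition, so $q\in t+t^2\Z_p[[t]]$. Hence the Laurent series
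\[
A_n(t)=q^{-n}R^{-1/2}
\]
has coefficients in $\Z_p$, and $A_n(t)^p\equiv A_n(t^p)$ modulo $p$. Residues do not depend on the local parameter, so~\eqref{differential} gives $c_n=\Res A_n(t)\,dt$. Consequently
\[
c_{np}=\Res A_n(t)^p\,R^{(p-1)/2}\,dt\equiv\Res A_n(t^p)\,R^{(p-1)/2}\,dt\pmod p .
\]
A term of $R^{(p-1)/2}$ can contribute to the last residue only if its exponent is $-1$ modulo $p$. As $\deg R^{(p-1)/2}\le2p-2$, the only such term is $h_pt^{p-1}$. It pairs with the term $c_nt^{-p}$ of $A_n(t^p)$. By Lemma~\ref{hasse} we obtain
\begin{equation}\label{cong}
c_{np}\equiv a_p\,c_n\pmod p\qquad\text{for all }n\ge1 .
\end{equation}

Since $S_2(\Gamma_1(N))$ has finite dimension, there is an $n_0$ such that its elements are determined by their first $n_0$ coefficients. For each $n\le n_0$ the integer $d(c_{np}-a_pc_n)$ is divisible by $p$. By (A) and Hasse's bound it is $o(p)$, so it vanishes for large $p$. When $p>\max(n_0,N)$, this integer is the $n$-th coefficient of $d(T_pf-a_pf)$. Therefore
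\[
T_pf=a_pf\qquad\text{for all large }p .
\]

Now expand $f$ in the basis of primitive forms. Every form that occurs has $T_p$-eigenvalue $a_p$ for all large $p$. By (B) only one form occurs, and it equals $f$ because $c_1=1$. By (C) the series $\sum a_nq^n$ is also a primitive form with these eigenvalues, so $f=\sum a_nq^n$ by (B) again.
\end{proof}

Note that (C) appears only in the last sentence, where it accounts for finitely many Euler factors. The fact that $f$ is primitive, and with it Corollary~\ref{mult}, is obtained without it.

\section{The case of equations D2}\label{sec:D2}

Now let $F=z^3+\a_2z^2+\a_1z+\a_0\in\Q[z]$ have distinct roots, and let $\b\in\Q$. The corresponding equation D2 is
\begin{equation}\label{D2}
(Fu')'+(z-\b)u=0 .
\end{equation}
It has solutions $u_0=t\phi_0$ and $u_1=t\phi_1$, with $\phi_0$ and $\phi_1$ normalized as in Section~\ref{sec:D3}. Put $\xi=t^{1/2}$, $R(\xi)=\xi^6F(\xi^{-2})$ and $Q=\exp\bigl(\frac12\phi_1/\phi_0\bigr)\in\xi+\xi^2\Q[[\xi]]$. Following~\cite{GV}, define $c_n$ by
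\[
f=\xi\sqrt R\,\phi_0^2=\sqrt F\,u_0^2=\sum_{n=1}^\infty c_nQ^n .
\]
The next statement is \cite[Theorem 4.2]{GV}, again without the modularity assumption.

\begin{theorem}
If $\sum c_nq^n$ lies in the new subspace of $S_2(\Gamma_1(N))$ for some $N$, then $\sum c_nn^{-s}$ is the $L$-function of the elliptic curve $y^2=F(z)$.
\end{theorem}

\begin{proof}
We check that the proof of Theorem~\ref{main} applies with $\xi,Q$ in place of $t,q$.

By~\eqref{D2} the expression $Fu_0^2\,(u_1/u_0)'$ is constant, and its value at $z=\infty$ is $-1$. Hence
\[
f\,\frac{dQ}{Q}=-\frac{dz}{2\sqrt F}=\frac{d\xi}{\sqrt R}\,,
\]
which is~\eqref{differential}. Let $\delta=\sqrt R\,\frac{d}{d\xi}=-2\sqrt F\,\frac{d}{dz}$. For $\psi=F^{1/4}u_0=\sqrt f$, equation~\eqref{D2} takes the form $4\delta^2\psi+G\psi=0$, where now
\[
G=16(z-\b)-4F''+\frac{(F')^2}{F}\,.
\]
The expression~\eqref{I} equals $\psi^3(4\delta^2\psi+G\psi)=0$, so~\eqref{schwarz} holds with this $G$. Moreover $G\in\xi^{-2}(1+\xi\Z_p[[\xi]])$ for all but finitely many $p$, as required for the integrality of $Q(\xi)$.

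The polynomial $R^{(p-1)/2}$ is even and has degree at most $3p-3$. So it again has only one term with exponent $-1$ modulo $p$, namely $h_p\xi^{p-1}$, where $h_p$ is the coefficient of $z^{p-1}$ in $F^{(p-1)/2}$. Finally, for the curve $y^2=F(z)$ and all but finitely many $p$, Euler's criterion gives
\[
a_p\equiv-\sum_{z\in\F_p}F(z)^{(p-1)/2}\equiv h_p\pmod p .
\]
This yields~\eqref{cong}, and the remainder of the proof is unchanged.
\end{proof}

\end{document}
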